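\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\mathsf{\Gamma}}
\newcommand{\sfTh}{\mathsf{\Theta}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title[Graphical criteria for subgroups of graph braid groups]{Finite graphical criteria for all finitely generated subgroups of graph braid groups}
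\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finitely generated group $H$, we prove that there is a finite list of pairs $(\mathsf{\Theta},m)$ such that $H$ embeds in the $n$-braid group of a connected finite graph $\mathsf{\Gamma}$ exactly when, for some pair on the list, $n\geq m$ and $\mathsf{\Gamma}$ contains a homeomorphic copy of $\mathsf{\Theta}$. In particular, the embeddability of a fixed $H$ is decidable in polynomial time. An, Oh and Park found graphical criteria for free abelian groups and, with two particles, for the right-angled Artin group of the four-vertex path. They asked whether such criteria exist for even cycles, and our theorem answers this affirmatively. The lists are not computed.

The proof combines the graph minor theorem with a result on right-angled Artin groups: a finitely generated subgroup of such a group embeds in another one whose number of generators is bounded in terms of the first Betti number of the subgroup and the chromatic number of the original defining graph.
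\end{abstract}

\maketitle

\section{Introduction}

Let $\Gr$ be a connected finite graph. Its \emph{$n$-braid group} $\BB_n(\Gr)$ is the fundamental group of the space of $n$-element subsets of $\Gr$. Every such group is a subgroup of a right-angled Artin group (RAAG), by Crisp--Wiest \cite{CW04}, and every RAAG is a subgroup of such a group, by Sabalka \cite{Sab07}. Thus graph braid groups collectively have the same subgroups as RAAGs. A finer problem is to recognize, from $\Gr$ and $n$, whether a given group lies in $\BB_n(\Gr)$.

This problem has been solved for a few groups. Genevois \cite{Gen21} characterized the hyperbolic and the toral relatively hyperbolic graph braid groups, which amounts to detecting $\Z^2$ and $\mathbb F_2\times\Z$. An, Oh and Park \cite{AOP26} used hierarchical hyperbolicity to detect free abelian groups of every rank. They also showed that the RAAG of the four-vertex path embeds in $\BB_2(\Gr)$ precisely when $\Gr$ contains one of two configurations of cycles \cite[Theorems~1.1 and~1.4]{AOP26}. For a general RAAG, and for graph braid groups of rank at most two, they reduced the problem to a search in an auxiliary graph that may be infinite \cite[Theorem~1.8]{AOP26}. They asked for an algorithm, and for finite graphical criteria for the RAAGs of even cycles when $n=2$ \cite[Questions~4 and~5]{AOP26}.

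Our aim is to show that a finite graphical criterion exists for every finitely generated group, and that one criterion serves for all particle numbers.

\begin{convention}
We write $H<G$ when $H$ is isomorphic to a subgroup of $G$, and $\bbA(\Delta)$ for the RAAG in which adjacent vertices of $\Delta$ commute. Graphs carrying particles are finite, connected and simplicial, and have at least one edge. The notation $\sfTh\hookrightarrow\Gr$ means that $\sfTh$ is homeomorphic to a subspace of $\Gr$.
\end{convention}

\subsection{Main results}

\begin{theorem}[Finite graphical criterion]\label{Thm:Main}
Let $H$ be a finitely generated group. There is a finite set $\cF(H)$ of pairs $(\sfTh,m)$, each consisting of a graph and a positive integer, such that for every graph $\Gr$ and every $n\geq1$ the following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $H<\BB_n(\Gr)$;
\item $\sfTh\hookrightarrow\Gr$ and $m\leq n$ for some $(\sfTh,m)\in\cF(H)$.
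\end{enumerate}
\end{theorem}

For instance, $\cF(\Z)$ may be taken to consist of a circle with one particle and a tripod with two. The theorem does not follow formally from monotonicity, because the relation $\hookrightarrow$ has infinite antichains; see \cite{LT20}. Applied to the RAAG of an even cycle, it answers \cite[Question~5]{AOP26} affirmatively.

\begin{corollary}[Algorithmic embeddability]\label{Cor:Algorithm}
For every finitely generated group $H$, there is an algorithm which decides from $\Gr$ and $n$ whether $H<\BB_n(\Gr)$. After reading $n$, it takes $O(|E(\Gr)|^3)$ steps.
\end{corollary}

The algorithm depends on $H$, and our proof does not compute $\cF(H)$. Thus the corollary settles \cite[Question~4]{AOP26} for each fixed defining graph and all $n$, but not in the form where the defining graph is part of the input.

For large particle numbers, no hypothesis on the group is needed, and ordinary minors suffice. Recall that a vertex is \emph{essential} if its degree is at least three.

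\begin{theorem}[Stable minor criterion]\label{Thm:Stable}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every $\Gr$ and $n\geq1$, we have $\BB_n(\Gr)<\BB_{n+1}(\Gr)$.
\item If $\sfTh$ has $q$ essential vertices and is a minor of $\Gr$, then $\BB_n(\sfTh)<\BB_{n+q}(\Gr)$.
\item For every group $H$, there are an integer $N$ and finitely many graphs such that, for all $n\geq N$, we have $H<\BB_n(\Gr)$ if and only if one of these graphs is a minor of $\Gr$.
\end{enumerate}
\end{theorem}

The interaction of graph minors with the \emph{homology} of graph braid groups is studied in \cite{ADK19,KR23}. We use the natural map associated to an edge contraction, which appears in \cite{ADK19}. It is not injective on fundamental groups in general, and most of our work consists of moving a subgroup away from its kernel.

\subsection{Subgroups of right-angled Artin groups}

The first step is a statement about RAAGs alone. We write $b_1$ for the first Betti number.

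\begin{theorem}[Bounded ambient RAAGs]\label{Thm:RAAG}
Let $\Delta$ be a finite graph of chromatic number at most $n$, and let $H$ be a finitely generated subgroup of $\bbA(\Delta)$ with $b_1(H)\leq r$, where $r\geq1$. Then $H$ embeds in a RAAG with at most $n!\,(51r^2)^n$ generators.
\end{theorem}

Some dependence on $n$ is necessary: Minasyan \cite{Min15} constructed $3$-generated subgroups of RAAGs with arbitrarily large cohomological dimension.

We prove more precisely that the reduced words of $H$ are built from a bounded number of subwords, which we call \emph{atoms}. In a graph braid group, an atom is a possibly very long joint motion of several particles. We change the embedding of $H$ so that its image is built from boundedly many motions of single particles. For such a subgroup, the nontriviality of every element is certified by a bounded set of edges of the graph. The labelled graph minor theorem then allows us to simplify the graph while keeping these edges.

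\subsection{Further questions}

\begin{question}[Effective bounds]
Can the sizes of the graphs needed for $n$ particles in Theorem~\ref{Thm:Main} be bounded by a computable function of $n$ and $b_1(H)$?
\end{question}

\begin{question}[Infinitely generated groups]
Does Theorem~\ref{Thm:Main} hold for every countable group? By Theorem~\ref{Thm:Stable}, only finitely many particle numbers are in question for each group.
\end{question}

\subsection{Outline of the paper}

Section~\ref{Sec:Prelim} fixes our model for particle motions and recalls the graph minor theorem. Section~\ref{Sec:Atoms} bounds the number of atoms and proves Theorem~\ref{Thm:RAAG}. Section~\ref{Sec:Runs} carries out the reduction to one-particle motions. The remaining statements are proved in Section~\ref{Sec:Criteria}.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Right-angled Artin groups}

Let $A=\bbA(\Delta)$, and let $X$ be the universal cover of its Salvetti complex, with vertex set $A$. Two letters are \emph{independent} if their generators are adjacent in $\Delta$, and \emph{dependent} otherwise. Two words are independent if each letter of one is independent of each letter of the other. A nonempty word is \emph{connected} if its letters cannot be divided into two nonempty, mutually independent sets. A \emph{shuffle} interchanges two consecutive independent letters. We use the following standard facts; see \cite{Cha07,CW04,HW08}, and \cite{DK92} for the last one.

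\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A:Reduced} A word is \emph{reduced}, that is, geodesic, if and only if it has no subword $xux^{-1}$ with $x$ a letter independent of $u$. Every word can be reduced by shuffles and cancellations. Reduced words for the same element differ by shuffles.
\item\label{A:Order} Hyperplanes carry $A$-invariant labels and orientations, and crossing hyperplanes have independent labels. The hyperplanes separating two vertices are partially ordered by nesting, and the geodesics between these vertices are the linear extensions of this order. The order is generated by the pairs of dependent letters in such a geodesic.
\item\label{A:Bridge} A shortest edge path between disjoint convex subcomplexes crosses exactly the hyperplanes separating them.
\item\label{A:Parallel} The edges $[g,gx]$ and $[g',g'x]$ are dual to the same hyperplane if and only if the reduced word for $g^{-1}g'$ is independent of $x$. In particular, hyperplane stabilizers are retracts of $A$.
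\item\label{A:Central} The lower central series $(\gamma_d A)$ has trivial intersection and free abelian factors. Hence roots in $A$ are unique, and retracts are closed under taking roots.
\end{enumerate}

\subsection{Graph braid groups}

We use the cubical model of \'Swi\k{a}tkowski \cite{Swi01}; see \cite{CL18} for the ordered version. We allow every vertex to be occupied, which does not affect the homotopy type.

A \emph{state} records the number of particles on each open edge and on each vertex of $\Gr$, with at most one on a vertex. A \emph{labelled state} also numbers the particles from $1$ to $n$ and records their order along each edge. For a half-edge $(v,e)$, there is a \emph{move} which pushes the particle at $v$ onto $e$. Its inverse brings the particle of $e$ nearest to $v$ onto the unoccupied vertex $v$. A \emph{motion} is a sequence of moves that can be performed in turn from a given state.

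Two consecutive moves by different particles at different vertices can be performed in the opposite order. These interchanges and the cancellation of inverse moves generate \emph{equivalence} of motions. The classes of loops at a state form the group $\BB_n(\Gr)$. This group is torsion-free, since the model is a nonpositively curved cube complex. A loop is \emph{pure} if it preserves the numbering.

Let $A_n(\Gr)$ be the RAAG with generators $(i,v,e)$, where $1\leq i\leq n$ and $(v,e)$ is a half-edge, in which $(i,v,e)$ and $(j,w,f)$ are independent exactly when $i\neq j$ and $v\neq w$. The first coordinate is a proper $n$-coloring of its defining graph. A labelled motion spells a word in $A_n(\Gr)$, where $(i,v,e)$ means that particle $i$ leaves $v$ for $e$. This is a variant of the maps in \cite{CW04,Gen21}. By \ref{A:Reduced}, two motions from the same labelled state are equivalent if and only if they spell the same element. In particular, a nonempty reduced loop is nontrivial. A reduced motion in a subgraph stays reduced in the whole graph, so after subdividing we obtain
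\begin{equation}\label{Eq:Subgraph}
\sfTh\hookrightarrow\Gr\quad\Longrightarrow\quad\BB_n(\sfTh)<\BB_n(\Gr).
\end{equation}

\begin{definition}[Passes, turns and runs]
For distinct edges $e,e'$ at $v$, the \emph{pass} $[e,e']_v$ consists of the two moves that take a particle from $e$ through $v$ to $e'$. A \emph{turn at $(v,e)$} in a word is a pair of letters $(i,v,e)$ and $(i,v,e)^{-1}$, in this order, such that no letter between them involves particle $i$. A \emph{run} is a reduced sequence of moves performed by a single particle, regardless of where the other particles stand. For a set $R$ of runs, an \emph{$R$-motion} is a motion which is a concatenation of members of $R$ and their inverses.
\end{definition}

A run has no turn. A reduced motion between states with no occupied vertex can be shuffled into a product of passes. A product of passes is reduced if and only if, for each turn at $(v,e)$, some letter at $v$ lies between the two letters of the turn.

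The \emph{size} $\|\Gr\|$ is the sum of the degrees of the essential vertices. There are finitely many homeomorphism types of connected graphs of each size.

\subsection{Regions}

A \emph{region} $\sfL$ is a connected subgraph of $\Gr$, possibly a single vertex, together with some \emph{stubs}. A stub is a short initial segment, at a vertex of the subgraph, of an edge outside the subgraph. We treat stubs as pendant edges whose free ends are never occupied and do not belong to $V(\sfL)$. Degrees, size, states and motions of $\sfL$ are defined accordingly.

A state of $\Gr$ \emph{extends} a state $b$ of $\sfL$ if it is represented by a configuration whose intersection with $\sfL$ represents $b$. A motion of $\sfL$ starting at $b$ can be performed from every such state, with the other particles at rest.

\begin{lemma}[Motions in regions]\label{Lem:Regions}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
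\item A motion with a connected word is a motion of a region $\sfL$ whose vertices and particles are exactly those occurring in the word. The region and its motion depend only on the word.
\item Any two states of a region with $m$ particles are joined by at most $2m$ runs. If the region has an essential vertex, any two labelled states are joined by a number of runs bounded in terms of $m$.
\item Every motion of $m$ particles in a region $\sfL$ is equivalent in $\sfL$ to an $R$-motion, with $|R|$ bounded in terms of $m$ and $\|\sfL\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take the vertices that occur, the edges that some particle travels from end to end, and a stub for each remaining half-edge that occurs. A particle starting at one of these vertices or on one of these edges has to move, since it would otherwise obstruct the motion. Put each other moving particle on the stub through which it first leaves its edge. This respects the order of particles, because a particle nearer to that end has to leave through it earlier. The motion now takes place in $\sfL$. Each trajectory is connected in $\sfL$, and the word is connected, so $\sfL$ is connected.

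(2) We can gather all particles on a prescribed edge or stub by repeatedly moving the nearest remaining particle along a shortest path. Particles gathered next to an essential vertex can be permuted arbitrarily by passes among three of its edges.

(3) By (2), it suffices to consider loops at one state. The region is a subdivision of one of finitely many graphs, determined by $\|\sfL\|$. Choose an edge of $\sfL$ in each edge of this coarser graph. Each pass of the coarser graph is realized by a run between chosen edges, and every loop is equivalent to a product of such passes.
\end{proof}

\subsection{Graph minors}

We use the following labelled form of the graph minor theorem.

\begin{theorem}[{Robertson--Seymour, \cite[Section~1]{RS10}}]\label{Thm:RS}
Let $G_1,G_2,\dots$ be finite directed graphs with edges labelled by a fixed finite set. Then there are $k<l$, pairwise disjoint connected subgraphs $\eta(v)\subseteq G_l$ for $v\in V(G_k)$, and a label-preserving injection $\eta\colon E(G_k)\to E(G_l)$, such that an edge from $v$ to $w$ is sent to an edge from $\eta(v)$ to $\eta(w)$. Here connectivity refers to the underlying undirected graph.
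\end{theorem}

Suppose that $\sfTh$ is a minor of $\Gr$, with data $\eta$ as above. Replace each $\eta(v)$ by a minimal subtree $\sfT_v$ containing the ends in $\eta(v)$ of the edges $\eta(e)$. We call the union $\sfTh'\subseteq\Gr$ of these trees and edges an \emph{expansion} of $\sfTh$. A tree with $d\geq3$ leaves has size at most $3(d-2)$, so
\begin{equation}\label{Eq:Size}
\|\sfTh'\|\leq3\|\sfTh\|.
\end{equation}

\section{Atoms for subgroups of right-angled Artin groups}\label{Sec:Atoms}

In this section, $\Delta$ has a fixed proper coloring with $n$ colors, and $H$ is a finitely generated subgroup of $A=\bbA(\Delta)$ with $b_1(H)\leq r$, where $r\geq1$. Let $C\subseteq X$ be the convex hull of $H$. Its hyperplanes are those that separate two points of $H$.

\subsection{Blocks and atoms}

\begin{definition}[Blocks and atoms]
Join two hyperplanes of $C$ if they do not cross and induce the same partition of $H$. A connected component of the resulting graph is a \emph{block}. All hyperplanes of a block separate the same pairs of points of $H$. Reading their oriented labels from one side to the other, in an order compatible with nesting, gives a word which is well defined up to shuffles. These words are the \emph{atoms} of $H$.
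\end{definition}

Each $H$-orbit of blocks gives one pair of mutually inverse atoms.

\begin{lemma}[Atom decompositions]\label{Lem:Decomposition}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every $h\in H$ has a reduced word which is a product of atoms, one for each block separating $1$ from $h$. This decomposition is unique up to interchanging consecutive independent atoms.
\item For $g,h\in H$, the decompositions of $g$, $h$ and $gh$ can be written as $ab^{-1}$, $bc^{-1}$ and $ac^{-1}$, where $a,b,c$ are sequences of atoms.
\item Every atom is connected. Given a generating set of $H$, every atom or its inverse occurs in the decomposition of a generator.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $B$ precedes $B'$ in the nesting order of the hyperplanes separating $1$ from $h$. The set of points of $H$ beyond $B'$ is contained in the set of those beyond $B$, and the inclusion is strict unless $B$ and $B'$ lie in one block. Hence some linear extension lists each block consecutively. Two blocks that can be listed in either order cross completely. This proves (1). For (2), use geodesics through the median of $1,g,gh$; each of the three legs crosses a union of blocks.

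Two disjoint hyperplanes of a block are joined by a nested chain with consecutive labels dependent, by \ref{A:Order}. The members of the chain induce the same partition of $H$, so they belong to the block. Finally, each hyperplane of $C$ separates $g$ from $gs$ for some $g\in H$ and some generator $s$. This proves (3).
\end{proof}

\begin{theorem}[Bounded number of atoms]\label{Thm:Atoms}
There are at most $f_n=n!\,(51r^2)^n$ orbits of blocks under $H$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Thm:RAAG} from Theorem~\ref{Thm:Atoms}]
Form a RAAG with one generator for each pair of inverse atoms, where two generators commute if the atoms are independent. By Lemma~\ref{Lem:Decomposition}, atom decompositions define a homomorphism from $H$ to this RAAG. Its composition with the evaluation map to $A$ is the inclusion of $H$, so it is injective.
\end{proof}

The rest of this section proves Theorem~\ref{Thm:Atoms}. The statement resembles acylindrical accessibility \cite{Wei02}, but the tree actions below need not be acylindrical. We use induction on the number of colors instead.

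\subsection{Trees and bands}

Hyperplanes of one color do not cross, so the hyperplanes of $C$ of that color are the edges of a dual tree. A vertex of this tree is \emph{special} if it has degree at least three or is the image of a point of $H$. Every leaf is special. A \emph{band} of $H$ is a path in one of these $n$ trees whose ends are special and whose interior vertices are not. The edges of a band lie in a single block. It therefore suffices to show that there are at most $f_n$ orbits of bands.

We first relabel the hyperplanes by their orbits, as in the construction of Haglund--Wise \cite{HW08}.

\begin{lemma}[Relabelling]\label{Lem:Relabel}
In counting bands, we may assume that hyperplanes of $C$ with the same label lie in the same $H$-orbit.
\end{lemma}
\begin{proof}
Let $\Delta_H$ have the finitely many orbits of hyperplanes of $C$ as vertices, with two orbits adjacent if they have crossing representatives. The old labels give a graph homomorphism $\Delta_H\to\Delta$, and hence an $n$-coloring of $\Delta_H$. Reading the new labels along paths from $1$ defines a homomorphism $H\to\bbA(\Delta_H)$ and an equivariant cubical map from $C$ to the universal cover of the Salvetti complex of $\Delta_H$.

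Distinct edges leaving a vertex have distinct oriented labels. If their new labels are independent, so are their old labels, and they span a square in $C$ by convexity. The map is thus a local isometry, and it identifies $C$ with the convex hull of the image of $H$. The trees and bands are unchanged.
\end{proof}

We make this assumption from now on. Fix a color, let $\cT$ be its tree, and let $Q=\cT/H$. The action has no inversions, and $Q$ is a finite graph of groups with fundamental group $H$. Its \emph{base vertex} is the image of $1$. Cutting $Q$ at the base vertex and at all vertices of degree other than two divides it into \emph{arcs}.

\begin{lemma}[Few arcs]\label{Lem:Arcs}
The graph $Q$ has at most $3r$ arcs.
\end{lemma}
\begin{proof}
Let $v\in\cT$ lie over a leaf of $Q$ other than the base vertex, and let $e$ be an edge at $v$. Since $v$ is not a leaf of $\cT$, the stabilizers satisfy $H_e\neq H_v$. Let $\pi$ be a retraction of $A$ onto the stabilizer of the hyperplane $e$. By \ref{A:Central}, there is a largest $d$ such that $h^{-1}\pi(h)\in\gamma_dA$ for all $h\in H_v$. Then $h\mapsto h^{-1}\pi(h)$ induces a nonzero homomorphism $H_v\to\gamma_dA/\gamma_{d+1}A$ that vanishes on $H_e$. We obtain a nonzero homomorphism $H_v\to\Z$ vanishing on $H_e$, and it extends to $H$ by zero on the other vertex groups and on the stable letters.

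Suppose that there are $\lambda$ such leaves. The resulting homomorphisms are linearly independent modulo those that factor through $\pi_1(Q)$. Thus $b_1(Q)+\lambda\leq r$. Counting degrees shows that the number of arcs is at most $3b_1(Q)+2\lambda$.
\end{proof}

Orient an arc and lift it to a path $e_0,v_1,e_1,\dots,v_s,e_s$ in $\cT$, where the $v_k$ are the interior vertices. Call $k$ a \emph{drop} if $H_{e_k}\neq H_{v_k}$. A vertex $v_k$ can be special only if it gives a drop for one of the two orientations. It remains to count drops.

\subsection{Forgetting one color}

Let $\rho\colon A\to A'$ be the retraction that kills the generators of the fixed color, and denote the corresponding cubical map by $\rho\colon X\to X'$. Put $H'=\rho(H)$, and let $C'$ be the convex hull of $H'$. Every hyperplane of $C'$ is dual to an edge of the connected complex $\rho(C)$. Lemma~\ref{Lem:Relabel} gives:
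\begin{equation}\label{Eq:Orbit}
\text{hyperplanes of $X'$ crossing $\rho(C)$ and having the same label are $H'$-translates.}
\end{equation}
In particular, the edges of a band of $H'$ have distinct labels. Indeed, if $g\in H'$ carries one edge of a band into the same band, then $g^2$ stabilizes all its edges, and so does $g$ by \ref{A:Parallel} and \ref{A:Central}.

The vertex $v_k$ corresponds to the intersection of $C$ with a translate of $X'$. The map $\rho$ sends this intersection isomorphically onto a convex subcomplex $Z_k\subseteq X'$. Let $Y_k\subseteq Z_k$ be the image of the carrier of $e_k$ in $C$, which is also convex.

For each drop $k$, choose an element of $H_{v_k}\setminus H_{e_k}$, and let $h_k$ be its image under $\rho$. Then $h_k$ preserves $Z_k$. Moreover, $Y_k\cap h_kY_k=\varnothing$, since only one edge with a given oriented label leaves each vertex of $X$. Fix a shortest path $\omega_k\subseteq Z_k$ from $Y_k$ to $h_kY_k$.

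\begin{lemma}[A separating hyperplane]\label{Lem:Separating}
The path $\omega_k$ crosses a hyperplane of $C'$ whose label does not occur in $Y_k$.
\end{lemma}
\begin{proof}
Write $Y=Y_k$ and $h=h_k$. Let $\mathcal B$ be the set of hyperplanes separating $Y$ from $hY$ whose labels do not occur in $Y$. It contains the first hyperplane of $\omega_k$. Otherwise the label of the first edge would be independent of the label of $e_k$, and convexity of $C$ would put this edge in $Y$.

Choose $B\in\mathcal B$ at minimal distance from $C'$, and suppose that it does not cross $C'$. The same labels occur in $Y$ and $hY$, so by symmetry we may assume that the half-space $B^+$ disjoint from $C'$ contains $Y$. Then $hB^+$ contains $hY$ and is disjoint from $C'$, so $hB\neq B$. These two hyperplanes do not cross and are equally distant from $C'$. Hence $B^+\cap hB^+=\varnothing$.

The path $\omega_k$ leaves $B^+$ and later enters $hB^+$, reading mutually inverse letters. By \ref{A:Reduced}, it crosses in between a hyperplane $U$ whose label is dependent on that of $B$. This hyperplane separates $B$ from $hB$. It therefore crosses $C'$ or separates $C'$ from one of them, and so $d(U,C')<d(B,C')$. By minimality, the label of $U$ occurs in $Y$. By \eqref{Eq:Orbit}, some $H'$-translate of $U$ crosses $Y$. This translate is disjoint from $B$, so it lies in $B^+$. Thus $d(U,C')>d(B,C')$, a contradiction.
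\end{proof}

Let $b_k$ be a label provided by the lemma, and let $B_k$ be the first hyperplane with this label on $\omega_k$. It crosses $C'$ by \eqref{Eq:Orbit}. Let $\beta_k$ be the band of $H'$ containing $B_k$, oriented in the direction in which $\omega_k$ crosses $B_k$. Let $B_k^*$ be the last edge of $\beta_k$.

\begin{lemma}[The end of the band]\label{Lem:End}
The hyperplane $B_k^*$ crosses $Z_k$.
\end{lemma}
\begin{proof}
Suppose not, and write $h=h_k$. Then $hY_k$ lies between $B_k$ and $B_k^*$, so $Y_k$ lies between $h^{-1}B_k$ and $h^{-1}B_k^*$. The hyperplanes of $C'$ of the same color that lie between these two are edges of $h^{-1}\beta_k$, and their labels differ from $b_k$. Also $B_k\neq h^{-1}B_k$, because $B_k$ separates $Y_k$ from $hY_k$. Since $h^{-1}B_k^*$ does not cross $Z_k$, the path $\omega_k$ must cross $h^{-1}B_k$ before it reaches $B_k$. This contradicts the choice of $B_k$.
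\end{proof}

\begin{lemma}[Few drops for each band]\label{Lem:Drops}
For every oriented band $\beta$ of $H'$, at most $2r+2$ drops $k$ satisfy $\beta_k\in H'\beta$.
\end{lemma}
\begin{proof}
For a label $b$ of $\beta$, let $\phi_b\colon A'\to\Z$ be the exponent sum of $b$, with its sign and an additive constant chosen so that it changes from $0$ to $1$ across the $b$-edge of $\beta$. In the tree containing $\beta$, the geodesic between the images of two points of $H'$ is a union of bands. By \eqref{Eq:Orbit}, there is consequently a homomorphism $\psi\colon H'\to\Z$, independent of $b$, such that
\[\phi_b(gx)=\psi(g)+\phi_b(x)\qquad(g\in H',\ x\in A').\]
It counts the signed crossings of translates of $\beta$. Along $g\beta$, the function $\phi_b$ equals $\psi(g)$ before the $b$-edge and $\psi(g)+1$ after it.

If $\beta_k=g_k\beta$, put $\eta_k=\psi(g_k)$. The label $b_k$ occurs neither in $Y_k$ nor on $\omega_k$ before $B_k$. Hence
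\begin{equation}\label{Eq:Height}
\phi_{b_k}\equiv\eta_k\quad\text{on }Y_k.
\end{equation}
In particular, $\psi\rho$ vanishes on $H_{e_k}$.

\begin{claim}\label{Claim:Three}
If $k_1<k_2<k_3$ are three such drops, then $\psi\rho$ is nonzero on $H_{v_l}$ for some $k_1<l\leq k_3$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{Claim:Three}]
Suppose that $\psi\rho$ vanishes on the group $G$ generated by these stabilizers. Let $k\in\{k_2,k_3\}$. By Lemma~\ref{Lem:End}, $B_k^*$ comes from a hyperplane $W$ of $C$ whose image in $\cT$ is a subtree containing $v_k$. The same holds for $B_{k_1}^*$ and $v_{k_1}$, with the same label. By Lemma~\ref{Lem:Relabel}, the subtree of $W$ contains a path from $v_k$ to a translate of $v_{k_1}$. Follow this path up to its first edge that is an $H$-translate of $e_{k_1}$ or $e_k$. All edges followed are $G$-translates of edges $e_l$ with $k_1\leq l\leq k$.

Suppose that one of them is $ge_l$, where $g\in G$ and $l\in\{k_1,k_2,k_3\}$. Then $B_k^*$ crosses $\rho(g)Y_l$, so its label is not $b_l$. As $B_k^*$ is the last edge of $g_k\beta$, the function $\phi_{b_l}$ equals $\eta_k+1$ on its carrier. Now \eqref{Eq:Height} gives
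\[\eta_l=\eta_k+1.\]
This excludes $l=k$. The path therefore reaches a translate of $e_{k_1}$, and it contains a $G$-translate of every $e_l$ with $k_1\leq l<k$. For $k=k_2$ we get $\eta_{k_1}=\eta_{k_2}+1$, whereas for $k=k_3$ we get $\eta_{k_1}=\eta_{k_2}$. This is a contradiction.
\end{proof}

Since $\psi\rho$ vanishes on $H_{e_{k_1}}$ and $H_{e_{k_3}}$, there is a homomorphism $H\to\Z$ that agrees with $\psi\rho$ on the vertex groups in the claim and vanishes on all other vertex groups of $Q$. From $2r+3$ drops we would obtain $r+1$ such homomorphisms, nonzero on disjoint sets of vertex groups. They would be linearly independent, contradicting $b_1(H)\leq r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Atoms}]
We bound the number of orbits of bands by induction on $n$. There are none when $n=0$. For $n\geq1$, the group $H'$ is finitely generated and $b_1(H')\leq r$, so it has at most $2f_{n-1}$ orbits of oriented bands. By Lemma~\ref{Lem:Drops}, a lifted arc has at most $4(r+1)f_{n-1}$ drops in each direction. It therefore meets at most
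\[1+8(r+1)f_{n-1}\leq17rf_{n-1}\]
bands in edges. There are at most $3r$ arcs for each of the $n$ colors, so there are at most $51nr^2f_{n-1}=f_n$ orbits of bands.
\end{proof}

\section{Reduction to one-particle motions}\label{Sec:Runs}

The goal of this section is the following statement.

\begin{proposition}[Boundedly many runs]\label{Prop:Runs}
Fix $n\geq1$ and a finitely generated group $H$, and suppose that $H<\BB_n(\Gr_k)$ for $k=1,2,\dots$. After passing to a subsequence, there are sets $R_k$ of runs in $\Gr_k$, with $\sup_k|R_k|<\infty$, and embeddings $H\to\BB_n(\Gr_k)$ whose images consist of classes of $R_k$-loops. The base states have no occupied vertex.
\end{proposition}

We first replace each complicated atom by a formal letter. We then replace each formal letter by a loop that is built from few runs but satisfies no new relation.

\subsection{Formal letters}

A region is \emph{trimmed} if it has an essential vertex, has no vertex of degree one, and has stubs only at essential vertices. If a region has an essential vertex, shortening each of its hanging arcs to a stub gives a trimmed region. The inclusion is isotopic to a homeomorphism, so neither the size nor the braid groups change.

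A \emph{formal letter} is a symbol $t$ equipped with a trimmed region $\sfL$ and a \emph{base state} $b$ of $m\geq2$ particles in $\sfL$, of the following form.
\begin{itemize}
\item If $\sfL$ has a single vertex, then $b$ has one particle on a stub $e_1$ and $m-1$ particles on another stub $e_2$.
\item Otherwise, all particles lie on one edge $e_0$ of $\sfL$, not a stub, which is incident to an essential vertex $y_0$ of $\sfL$.
\end{itemize}

Given a finite set $S$ of formal letters, we enlarge the class of motions. The move $t^{\pm1}$ is available at every state extending $b$, and it leaves the labelled state unchanged. It involves the $m$ particles of $b$ and all vertices of $\sfL$. Accordingly, we enlarge $A_n(\Gr)$ to a RAAG $\widehat A$ by adding a generator $(t,\mathbf i)$ for each $t\in S$ and each numbering $\mathbf i$ of its particles. Two generators are independent when they share neither a particle nor a vertex. Coloring a generator by its smallest particle is a proper $n$-coloring.

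A move independent of $(t,\mathbf i)$ does not affect whether $t$ can be performed by $\mathbf i$. Thus shuffles and cancellations still take motions to motions, and equivalence is still detected in $\widehat A$. An \emph{$(R,S)$-motion} is a concatenation of members of $R\cup S$ and their inverses. If $g$ is a pure loop of $\sfL$ at $b$, then the substitution $t\mapsto g$ respects equivalence, since $g$ involves only particles and vertices of $t$.

\begin{lemma}[A loop with a new turn]\label{Lem:Probe}
Let $\sfL$, $b$ and $m$ belong to a formal letter. Let $U\subseteq V(\sfL)$, and let $F$ be a set of half-edges. If $\|\sfL\|$ is large enough in terms of $|U|$ and $|F|$, then there are a half-edge $(y,a)\notin F$ and a loop $z$ of $\sfL$ at $b$ with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The loop $z$ can be shuffled into a product of runs, whose number is bounded in terms of $m$ and $|U|$.
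\item All powers of $z$ are reduced. The loop $z$ involves every vertex of $U$, and each of its $m$ particles passes through $y$.
\item Every turn at $(y,a)$ in a power of $z$ lies in a single factor, and each factor has exactly one such turn. In $z$, the moves at $y$ between the two letters of this turn form $[e,e']_y^{m-1}$ for some $e\neq e'$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\sfL$ has a single vertex $y$, choose a third stub $e_3$ and a fourth stub $a$ with $(y,a)\notin F$, and take
\[z=[e_1,a]_y\,[e_2,e_3]_y^{m-1}\,[a,e_1]_y\,[e_3,e_2]_y^{m-1}.\]
In cyclic order, no pass starts on the stub where the previous one ends. The three properties follow.

Suppose that $\sfL$ has more than one vertex. Since it is trimmed, each $u\in U$ lies on a non-backtracking edge path $\pi_u$ of positive length from $y_0$ to an essential vertex. For $u\neq y_0$, take a shortest path to $u$ and continue it through bivalent vertices. Let $\pi_0$ be the path that begins with $e_0$ and continues in the same way; it also serves for $u=y_0$. Reserve three half-edges at $y_0$ and three at the terminal vertex of each of these paths.

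For each essential vertex $v\neq y_0$, fix a shortest path from $y_0$ to $v$, with last edge $e(v)$, and put $e(y_0)=e_0$. At least $\frac23\|\sfL\|$ half-edges $(y,a)$ have $y$ essential and $a\neq e(y)$. Choose one that is neither reserved nor in $F$. Let $\pi$ be the fixed path to $y$, which is empty if $y=y_0$. The closed walk
\[\Bigl(\prod_{u\in U}\pi_u\pi_u^{-1}\Bigr)\,\pi\pi^{-1}\,(\pi_0\pi_0^{-1})^2\]
backtracks at $y$ along $e(y)$. Single out one such backtrack. All other backtracks of the cyclic walk are at vertices with three reserved half-edges.

Move the $m$ particles along this walk as a convoy, starting from its last edge $e_0$. Where the walk goes from $e$ through $v$ to $e'\neq e$, perform $[e,e']_v^m$. Where it backtracks at $v$ along $e$, perform
\[[e,a_1]_v\,[e,a_2]_v^{m-1}\,[a_1,e]_v\,[a_2,e]_v^{m-1},\]
with $e,a_1,a_2$ distinct. At the distinguished backtrack take $a_1=a$, and at all others take $a_1,a_2$ reserved. This defines $z$.

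Consecutive steps take place at different vertices, and every particle moves in every step. Hence turns occur only within backtracking steps, and another particle passes through the vertex during each of them. This gives (2) and (3). Finally, between backtracks the walk splits into a bounded number of portions that repeat no vertex. Along each portion, the moves can be shuffled so that the particles travel one after another. This gives (1).
\end{proof}

\subsection{Eliminating a formal letter}

The next lemma is a uniform version of the large-powers argument of Baumslag \cite{Bau62}. The uniformity comes from Theorem~\ref{Thm:Atoms}.

\begin{lemma}[Injective substitution]\label{Lem:Substitution}
For all $n$ and $s$, there is a constant $c(n,s)$ with the following property. Suppose that $|R|+|S|\leq s$ and that the region $\sfL$ of $t\in S$ has size at least $c(n,s)$. Then there is a pure loop $g$ of $\sfL$ at the base state of $t$, which is a product of at most $c(n,s)$ runs, such that $t\mapsto g$ is injective on the group of $(R,S)$-loops at any state.
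\end{lemma}
\begin{proof}
Let $K\leq\widehat A$ be generated by all labelled versions of the members of $R\cup(S\setminus\{t\})$. By Theorem~\ref{Thm:Atoms}, the number of its atoms is bounded in terms of $n$ and $s$. By Lemma~\ref{Lem:Decomposition}(3), each atom is a run or a single formal letter, up to inversion.

Let $F$ consist of the half-edges of the first and last letters of those atoms that are runs. A reduced word of $K$ has turns only at members of $F$. Let $U$ contain one vertex of $\sfL$ from each atom that involves a vertex of $\sfL$. Apply Lemma~\ref{Lem:Probe} to obtain $z$ and $(y,a)$, and put $g=z^N$ with $N=13\,m!$. This loop is pure.

Write a nontrivial $(R,S)$-loop as
\[w=k_0\,t^{\epsilon_1}k_1\cdots t^{\epsilon_q}k_q,\qquad\epsilon_j=\pm1,\]
where the $k_j$ are $(R,S\setminus\{t\})$-motions and $q$ is minimal in the equivalence class. We may assume that $q\geq1$. Number the particles, so that each $k_j$ spells an element of $K$.

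The generators $(i,y,e)$ at the vertex $y$ are pairwise dependent. Their hyperplanes in the cube complex of $\widehat A$ are therefore the edges of a tree. We reduce each $k_j$. The substituted word then traces a concatenation of geodesics
\[\kappa_0,\ \zeta_1,\ \kappa_1,\ \dots,\ \zeta_q,\ \kappa_q\]
in this tree, where $\kappa_j$ comes from $k_j$ and $\zeta_j$ from $z^{\epsilon_jN}$. If $z$ has $\ell$ letters at $y$, then $\zeta_j$ has length $N\ell$.

If a reduced word crosses the two hyperplanes of a turn of another reduced word, it has a turn at the same half-edge. Indeed, an intervening letter involving the same particle would give a hyperplane separating the two, which both words would have to cross. Since $(y,a)\notin F$, it follows that $\zeta_j$ shares fewer than $2\ell$ edges with each of $\kappa_{j-1}$ and $\kappa_j$.

\begin{claim}\label{Claim:Overlap}
The geodesics $\zeta_j$ and $\zeta_{j+1}$ share fewer than $4\ell$ edges.
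\end{claim}
\begin{proof}[Proof of Claim~\ref{Claim:Overlap}]
Suppose otherwise. Some common edge is not on $\kappa_j$, so the reverse of $\zeta_j$ and $\zeta_{j+1}$ run through the overlap in the same direction. Put $u=z^{-\epsilon_j}$. After a translation, these two paths are spelled by a labelled $u^N$ starting at $1$ and a labelled $z^{\epsilon_{j+1}N}$ starting at $k_j$.

The overlap contains all letters at $y$ of three consecutive factors of the first word, say those numbered $p,p+1,p+2$. The turn at $(y,a)$ in factor $p$ is also a turn of the second word, say in its factor $p'$. The moves at $y$ inside this turn are $[e,e']_y^{m-1}$ in $z$ and $[e',e]_y^{m-1}$ in $z^{-1}$. Hence the second word is also a positive power of $u$, that is, $\epsilon_{j+1}=-\epsilon_j$. The letters at $y$ of the three factors are thus matched, in order, with those of the factors $p',p'+1,p'+2$.

Every particle passes through $y$ in every factor. Therefore matched factors have the same numbering of particles. Moreover, each letter of a middle factor lies between two matched letters of the same particle. By \ref{A:Order}, the factors $p+1$ and $p'+1$ cross the same hyperplanes, letter by letter.

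Let $d$ and $d'$ be the labelled words $u^p$ and $u^{p'}$ that precede these middle factors, and put $x=d^{-1}k_jd'$. Applying \ref{A:Parallel} to the successive letters of the middle factor shows that the reduced word for $x$ is independent of all of them. It involves none of the $m$ particles and no vertex of $z$. Since $d$ and $d'$ end at the same labelled state of $\sfL$, one is a suffix of the other. Hence
\[k_j=d\,x\,d'^{-1}=x\,u^{p-p'}\]
for a suitable numbering, and the last word is reduced. As $k_j$ has no turn at $(y,a)$, we get $p=p'$, $d=d'$ and $k_j=x$.

No atom of $k_j$ involves a vertex of $U$, so none involves a vertex of $\sfL$. Thus the reduced word for $k_j$ is independent of the two adjacent occurrences of $t$, and these occurrences are mutually inverse letters. They cancel, contrary to the minimality of $q$.
\end{proof}

The connected set $\kappa_j\cup\zeta_{j+1}$ meets $\zeta_j$ in a terminal segment with fewer than $6\ell$ edges, and the same holds at the initial end. Since $N\geq13$, there is an edge $\mu_j$ of $\zeta_j$ outside both segments. The part of the path between $\mu_j$ and $\mu_{j+1}$ crosses neither of them, so the half-tree ahead of $\mu_{j+1}$ is contained in the half-tree ahead of $\mu_j$. The path starts behind $\mu_1$ and ends ahead of $\mu_q$. Its endpoints are therefore distinct, and the substituted loop is nontrivial.
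\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Proposition~\ref{Prop:Runs}]
We suppress $k$ from the notation, and \emph{bounded} means bounded independently of $k$. Regard $H$ as a subgroup of $\BB_n(\Gr)$, based at a state with no occupied vertex. Let $\widetilde H\leq A_n(\Gr)$ be generated by the words of a fixed finite generating set of $H$, under all $n!$ numberings of the base state. It contains all labelled words of elements of $H$, and it has a bounded number of atoms by Theorem~\ref{Thm:Atoms}.

Renumbering the particles gives automorphisms of the cube complex that preserve $\widetilde H$. They therefore preserve atom decompositions. Consequently every element of $H$ is a concatenation of unlabelled atoms, and Lemma~\ref{Lem:Decomposition}(1) and~(2) hold for these concatenations. By Lemma~\ref{Lem:Regions}(1), each atom that occurs is a motion $w$ of some number $m$ of particles in a region $\sfL$. It is not its own inverse, since $\BB_m(\sfL)$ is torsion-free.

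Choose one atom from each inverse pair, and enumerate the chosen atoms. Pass to a subsequence along which their number is constant and, for each of them, $m$ is constant and $\|\sfL\|$ is either bounded or tends to infinity. We define a replacement $\widehat w$ for each chosen atom $w$.
\begin{itemize}
\item If $m=1$, then $w$ is a run, and we put $\widehat w=w$.
\item If $m\geq2$ and $\|\sfL\|$ is bounded, let $\widehat w$ be the equivalent motion given by Lemma~\ref{Lem:Regions}(3).
\item If $m\geq2$ and $\|\sfL\|\to\infty$, trim $\sfL$ and introduce a formal letter $t_w$ with $m$ particles on the trimmed region. By Lemma~\ref{Lem:Regions}(2), $w$ is equivalent in $\sfL$ to $\alpha g_w\alpha'$, where $\alpha$ and $\alpha'$ are products of boundedly many runs and $g_w$ is a pure loop of the trimmed region at the base state of $t_w$. Put $\widehat w=\alpha t_w\alpha'$.
\end{itemize}
Replace $w^{-1}$ by $\widehat w^{-1}$. Let $R$ and $S$ be the sets of runs and formal letters used. Their cardinalities are bounded.

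Each $\widehat w$ joins the same labelled states of $\sfL$ as $w$, and involves only particles and vertices of $w$. It can therefore be performed wherever $w$ occurs, and independent atoms have independent replacements. By Lemma~\ref{Lem:Decomposition}(1) and~(2), the replacements define a homomorphism from $H$ to the group of $(R,S)$-loops. The substitutions $t_w\mapsto g_w$ recover the original embedding, so this homomorphism is injective.

Now remove the formal letters one at a time using Lemma~\ref{Lem:Substitution}. At each stage the number of runs and formal letters is bounded, while the sizes of the remaining regions tend to infinity. The lemma thus applies for all large $k$. After a bounded number of stages, only runs remain.
\end{proof}

\section{The graphical criteria}\label{Sec:Criteria}

\subsection{A fixed number of particles}

\begin{theorem}[Subgraphs of bounded size]\label{Thm:Fixed}
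For every finitely generated group $H$ and every $n\geq1$, there is a constant $c(H,n)$ such that, whenever $H<\BB_n(\Gr)$, some connected subgraph $\Gr'\subseteq\Gr$ with $\|\Gr'\|\leq c(H,n)$ satisfies $H<\BB_n(\Gr')$.
\end{theorem}
\begin{proof}
Suppose not. Then there is a sequence $(\Gr_k)$ with $H<\BB_n(\Gr_k)$ such that, for all $k<l$, no connected subgraph of $\Gr_l$ of size at most $3\|\Gr_k\|$ has $H$ in its $n$-braid group. This property passes to subsequences. Apply Proposition~\ref{Prop:Runs}.

The labelled versions of the runs in $R_k$ generate a subgroup of $A_n(\Gr_k)$ with a bounded number of atoms, all of which are runs. We mark a bounded number of edges of $\Gr_k$. First mark the edges of the first and last letters of all atoms. Then, for every vertex $v$ of such a letter and every atom having a letter at $v$, mark the edge of one letter of that atom at $v$. Every reduced word for an element of the image of $H$ has the following property.
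\begin{itemize}
\item[$(*)$] If it has a turn at $(v,e)$, then $e$ is marked, and some letter at $v$ between the two letters of the turn has a marked edge.
\end{itemize}
Indeed, in the atom decomposition, the turn consists of the last letter of one atom and the first letter of a later one. Since the word is reduced, an atom between them has a letter at $v$. Property $(*)$ follows, and it is preserved by shuffles.

Orient all edges and number the marked ones. After passing to a subsequence, the subgraphs formed by the marked edges are all isomorphic, by isomorphisms preserving numbers and orientations. Give the unmarked edges one further label. Theorem~\ref{Thm:RS} provides $k<l$ and an expansion $\Gr'\subseteq\Gr_l$ of $\Gr_k$ in which each marked edge goes to the marked edge with the same number. It follows that, for every vertex $v$ of $\Gr_k$, the images of all marked edges at $v$ are attached to one vertex of $\sfT_v$.

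Choose a root in each $\sfT_v$. Send a particle at $v$ to this root and a particle on $e$ to $\eta(e)$. Send the move from $v$ to $e$ to the run from the root through $\sfT_v$ to $\eta(e)$. Independent moves go to independent runs, so we obtain a homomorphism
\[\mu\colon\BB_n(\Gr_k)\longrightarrow\BB_n(\Gr').\]
After cancellation, it sends a pass $[e,e']_v$ to the direct run from $\eta(e)$ through $\sfT_v$ to $\eta(e')$.

Write a nontrivial element of the image of $H$ as a reduced product of passes, and replace each pass by this run. A turn of the resulting motion comes from a turn at some $(v,e)$, and it takes place at the vertex of $\sfT_v$ to which $\eta(e)$ is attached. By $(*)$, a pass between its two letters uses a marked edge at $v$, and the corresponding run visits that same vertex. The resulting motion is therefore reduced and nonempty. Thus $\mu$ is injective on $H$. Since $\|\Gr'\|\leq3\|\Gr_k\|$ by \eqref{Eq:Size}, this contradicts the choice of the sequence.
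\end{proof}

\subsection{Adding a particle}

If a graph has a leaf, an extra particle can be parked there. In general one can insert a particle into an edge, as in \cite{ADK20}, but this need not be injective on fundamental groups. For two cycles joined by a bridge, inserting a second particle into the bridge makes the two generators of $\BB_1$ commute. We instead keep the extra particle near an essential vertex and braid it with every particle that comes through.

\begin{proposition}[Contracting a tree]\label{Prop:Resident}
Let $\sfT\subseteq\Gr'$ be a subtree, possibly a single vertex, all of whose vertices are essential in $\Gr'$. Then $\BB_n(\Gr'/\sfT)<\BB_{n+1}(\Gr')$.
\end{proposition}
\begin{proof}
After subdividing the edges outside $\sfT$, we may assume that $\Gr=\Gr'/\sfT$ is simplicial. Let $v$ be the contracted vertex and $e_1,\dots,e_d$ its edges. Let $\sfL$ be the region consisting of $\sfT$ and the stubs $e_1,\dots,e_d$. Write $e_i+e_j$ for the two-particle state on the indicated stubs.

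For $y\in V(\sfT)$, recording the unlabelled moves at $y$ gives a homomorphism $\pi_y$ from the groupoid of motions to the free group on the half-edges at $y$. For three edges $e,a,a'$ at $y$, the two-particle loop $[e,a]_y[e,a']_y[a,e]_y[a',e]_y$ has nontrivial image under $\pi_y$ and trivial image under the other maps. Let $\sigma$ be a product of conjugates of these loops, one for each $y$, based at $e_1+e_1$. Then $\pi_y(\sigma)\neq1$ for all $y$. Choose motions $u_i^0$ of $\sfL$ from $e_1+e_i$ to $e_1+e_1$, and put $u_i=u_i^0\sigma^{Ni}$. For $N$ large and $i\neq j$, the reduced word for $u_iu_j^{-1}$ has at least seven letters at each vertex of $\sfT$.

Send a state of $\Gr$ with $v$ unoccupied to the same state with one more particle on the stub $e_1$. Call this particle the \emph{resident}. If $v$ is occupied, replace its particle by two particles on this stub. Send the move from $e_i$ onto $v$ to $u_i$, and leave moves at other vertices unchanged. Independent moves have independent images, so this defines a homomorphism $\BB_n(\Gr)\to\BB_{n+1}(\Gr')$.

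Let $w$ be a nonempty reduced loop, written as a product of passes. A pass $[e_i,e_j]_v$ is sent to $u_iu_j^{-1}$, a motion of the resident and a \emph{visitor}, which may exchange their roles. Shuffle its reduced word into the form $\alpha\theta\alpha'$. Here $\alpha$ is the longest possible prefix performed by the initial resident, and $\alpha'$ is the longest possible suffix of the remainder performed by the final resident. Call $\theta$ the \emph{core} of the pass.

A run in $\sfL$ has at most two letters at each vertex. Hence $\theta$ has at least three letters at each vertex of $\sfT$, and both particles move in it. By maximality, the first letter of the initial resident in $\theta$ is preceded in $\theta$ by a letter at the same vertex. Likewise, the last letter of the final resident is followed in $\theta$ by a letter at the same vertex.

The runs of the resident are independent of the passes outside $\sfT$ that occur between consecutive cores. We combine and reduce them to a single run between each two consecutive cores. We claim that the resulting nonempty word is reduced. Consider two consecutive letters of one particle that are mutually inverse. We must find a letter at the same vertex between them.

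If they are outside $\sfT$, they come from a turn of $w$, and the required letter comes from $w$ too. If they lie in one core, the required letter exists because the core is reduced. They cannot lie in one run. If the particle is the resident between them, then one of them is the first letter of an initial resident or the last letter of a final resident in a core, and that core supplies the required letter. In the remaining case, the particle leaves one core as a visitor and enters a later core without moving in between. This comes from a turn of $w$ at $v$. There is then another pass at $v$ in between, and its core has letters at every vertex of $\sfT$.

Thus the image of $w$ is nontrivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Stable}]
(1) If $\Gr$ has an essential vertex, take $\sfT$ to be that vertex in Proposition~\ref{Prop:Resident}. Otherwise $\Gr$ is an arc or a circle, and its braid groups do not depend on $n\geq1$.

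(2) Let $\sfTh'\subseteq\Gr$ be an expansion of $\sfTh$. Up to homeomorphism, it arises by replacing each of the $q$ essential vertices of $\sfTh$ by a tree of essential vertices. Apply Proposition~\ref{Prop:Resident} $q$ times, and then \eqref{Eq:Subgraph}.

(3) Let $\mathcal U$ be the class of graphs $\Gr$ such that $H<\BB_n(\Gr)$ for some $n$. We may assume that it is nonempty. By Theorem~\ref{Thm:RS}, it has finitely many minor-minimal members $\sfTh_1,\dots,\sfTh_s$. Choose $n_i$ with $H<\BB_{n_i}(\sfTh_i)$, and put $N=\max_i(n_i+|V(\sfTh_i)|)$. Every member of $\mathcal U$ has some $\sfTh_i$ as a minor. Conversely, if $\Gr$ has some $\sfTh_i$ as a minor, then (1) and (2) give $H<\BB_n(\Gr)$ for all $n\geq N$.
\end{proof}

\subsection{All particle numbers}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Take $N$ and $\sfTh_1,\dots,\sfTh_s$ from Theorem~\ref{Thm:Stable}(3). Choose $c$ at least as large as every $3\|\sfTh_i\|$ and every constant $c(H,n)$ of Theorem~\ref{Thm:Fixed} with $n<N$. Taking one graph of each homeomorphism type, put
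\[\cF(H)=\bigl\{(\sfTh,m)\ \big|\ \|\sfTh\|\leq c,\ 1\leq m\leq N,\ H<\BB_m(\sfTh)\bigr\}.\]
This set is finite. Condition (2) implies condition (1) by \eqref{Eq:Subgraph} and Theorem~\ref{Thm:Stable}(1).

Conversely, suppose that $H<\BB_n(\Gr)$. If $n<N$, then Theorem~\ref{Thm:Fixed} gives the required pair. If $n\geq N$, then $\Gr$ contains an expansion $\sfTh'$ of some $\sfTh_i$. We have $\|\sfTh'\|\leq c$ by \eqref{Eq:Size}, and $H<\BB_N(\sfTh')$ by Theorem~\ref{Thm:Stable}(3). So $(\sfTh',N)$ is the required pair.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Algorithm}]
Fix a graph $\sfTh$. We have $\sfTh\hookrightarrow\Gr$ if and only if a subdivision of $\sfTh$ is a subgraph of the graph obtained by inserting $|V(\sfTh)|$ vertices into each edge of $\Gr$. The latter graph has $O(|E(\Gr)|)$ vertices. By \cite{GKMW11}, the presence of a subdivision of a fixed graph can be tested in time cubic in the number of vertices. Perform this test for each of the finitely many pairs $(\sfTh,m)\in\cF(H)$ with $m\leq n$.
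\end{proof}

\end{document}
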